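\documentclass[a4paper,amsfonts,amssymb,amsmath,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sG}{\mathsf G}
\newcommand{\head}[1]{\medskip\textbf{\textit{#1}}}
\begin{document}

\title{Steady-state entanglement across the dissipative phase diagram\\ of optomechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the light--mirror entanglement in the steady state of the nonlinear optomechanical master equation, in the thermodynamic limit of weak coupling and strong drive. We prove that the exponential of the logarithmic negativity converges to an ergodic average of Gaussian expressions whenever the limiting classical statistics has no positive Lyapunov exponent. This includes critical points and self-oscillating phases, where the linearized theory has no steady state. For arbitrary classical dynamics the same average is an upper bound, and the Wigner negativity vanishes. For a weakly damped mirror we evaluate the average above the oscillation threshold. At zero temperature every stable limit cycle carries a logarithmic negativity of at least $2\gamma/\kappa$, to leading order in the mechanical damping $\gamma$, although the covariance matrix of the steady state is that of a separable state.
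\end{abstract}
\maketitle

\section{Introduction}

A driven open system can change its steady state abruptly when a parameter is varied. Such dissipative phase transitions (DPTs) \cite{Minganti} occur even for one or two bosonic modes, where a large occupation number plays the role of system size \cite{Casteels}. Bibak, Deli\'c, Aspelmeyer and Daki\'c \cite{Bibak} formulated this thermodynamic limit for a cavity with a movable mirror \cite{OM}. They assigned a Gaussian state to each stable semiclassical fixed point, mapped out the transition lines, and found numerically that entanglement peaks along them. Their construction linearizes the dynamics, as do earlier studies of stationary optomechanical entanglement \cite{Vitali,Ghobadi}. It gives no steady state at the critical point, on the instability lines, or in the self-oscillating phase. Ghobadi, Bahrampour and Simon \cite{Ghobadi} observed that the linearized negativity stays finite as a soft-mode line is approached, but noted that the approximation fails on the line itself.

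Several approaches go beyond stable fixed points. One can linearize around a single classical trajectory and compute a time-dependent entanglement \cite{Wang,Meng,Mattes}. This does not describe the steady state, in which the oscillation phase has diffused. Navarrete-Benlloch \emph{et al.} \cite{Navarrete} described that state, within a linearized theory, as a mixture of Gaussian states along the cycle. Since mixing can destroy entanglement, such a decomposition by itself gives only an upper bound. Chen and Clerk \cite{ChenClerk} recently solved a family of parametrically driven limit-cycle models exactly, and found that non-Gaussian entanglement survives there at large photon number. Optomechanics with a two-photon drive has been studied by numerical solution of the master equation \cite{Bragadin}. Finally, Gaussian mixtures are known rigorously to approximate Lindblad dynamics for long but finite times \cite{HRR,GHZ,Li}. Those estimates do not reach the steady state, and they do not control the partial transpose.

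In this paper we obtain the entanglement of the exact steady state of the model of Ref.~\cite{Bibak}. The main result needs neither an exact solution nor any stability assumption. Its key ingredient is a sum rule for the Fisher information of the Wigner function. Unless the classical motion has a positive Lyapunov exponent, the sum rule forces the Gaussian components of the steady state to mix without loss of negativity. We apply the result to multistable regions, to the critical point, and to the self-oscillating phase. To our knowledge, this is the first derivation of the steady-state entanglement of the nonlinear model in these regimes.

\section{Quantum optomechanics in the thermodynamic limit}

\head{Model.} In the frame of the laser, and with $\hbar=1$, the system is described by
\begin{align}
H&=-\Delta\,a^\dagger a+\omega\,b^\dagger b+g\,a^\dagger a(b+b^\dagger)-iE(a-a^\dagger),\\
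\mathcal L[\rho]&=-i[H,\rho]+\kappa\mathcal D[a]\rho+\gamma(\bar n+1)\mathcal D[b]\rho+\gamma\bar n\mathcal D[b^\dagger]\rho,
\end{align}
where $\mathcal D[o]\rho=2o\rho o^\dagger-\{o^\dagger o,\rho\}$. Reference~\cite{Bibak} treats $\bar n=0$. We fix $\omega,\kappa,\gamma>0$, $\bar n\ge0$ and $\Delta$. The thermodynamic limit is $g\to0$ at fixed $\tilde E=gE>0$.

A steady state is a density operator for which all Fock matrix elements of $\mathcal L[\rho]$ vanish. Such states exist (Appendix~\ref{A}), and our results hold for each of them. We measure entanglement by the logarithmic negativity $E_\cN=\ln\|\rho^{\PT}\|_{\rm tr}$, where PT denotes partial transposition \cite{Vidal}.

\head{Semiclassical flow.} Let $x=(x_c,p_c,x_m,p_m)$ be the quadratures, with vacuum variance $1/2$, and put $z=gx$. The rescaled amplitudes $\alpha=(z_1+iz_2)/\sqrt2$ and $\beta=(z_3+iz_4)/\sqrt2$ obey
\begin{equation}\label{flow}
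\dot\alpha=(iu-\kappa)\alpha+\tilde E,\qquad \dot\beta=-(i\omega+\gamma)\beta-i|\alpha|^2,\qquad u=\Delta-\beta-\beta^*.
\end{equation}
We write this as $\dot z=F(z)$, with flow $\varphi_t$, tangent flow $\Phi_t=\nabla\varphi_t$ and drift matrix $A=\nabla F$. The contraction rate $\tr A=-2(\kappa+\gamma)$ is constant. The sets $\{|\alpha|\le R,\ |\beta|\le R^2/\gamma\}$ with $R\ge\tilde E/\kappa$ are forward invariant, and the smallest of them contains every orbit that is bounded for all real times.

The Wigner function of a steady state satisfies the exact equation
\begin{equation}\label{wigner}
LW=\frac{g}{\sqrt2}\,\partial_4\Big[1+\tfrac14(\partial_1^2+\partial_2^2)\Big]W,\qquad
Lf=-\nabla\cdot(F_gf)+\tfrac12\nabla\cdot D\nabla f.
\end{equation}
Here $F_g(x)=F(gx)/g$, $D=\mathrm{diag}(\kappa,\kappa,\gamma\theta,\gamma\theta)$ and $\theta=2\bar n+1$.

\head{Local fluctuations.} Along the orbit starting at $z$, the noise builds up the covariance $V_t(z)$ given by
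\begin{equation}\label{lyap}
\dot V_t=A(\varphi_tz)V_t+V_tA(\varphi_tz)^T+D,\qquad V_0=0.
\end{equation}
This may diverge as $t\to\infty$, so we work with its inverse. If the backward orbit of $z$ is bounded, define
\begin{equation}\label{Pdef}
P_t(z)=V_t(\varphi_{-t}z)^{-1}=\Big[\int_0^t\Phi_s(\varphi_{-s}z)D\,\Phi_s(\varphi_{-s}z)^Tds\Big]^{-1},\qquad P(z)=\lim_{t\to\infty}P_t(z).
\end{equation}
The limit exists because $P_t$ is positive and decreases with $t$. We call $P$ the precision matrix.

Let $\sJ=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$, $\Omega=\sJ\oplus\sJ$ and $\tilde\Omega=\sJ\oplus(-\sJ)$. If $\pm i\sigma_1,\pm i\sigma_2$ are the eigenvalues of $\tilde\Omega P$, with $\sigma_j\ge0$, put
\begin{equation}
\cN(P)=\max(1,\sigma_1/2)\,\max(1,\sigma_2/2).
\end{equation}
This is continuous in $P\ge0$. Consider the operator whose Wigner function is a normal density with covariance $V>0$. By Williamson's theorem its partial transpose has trace norm $\cN(V^{-1})$, whether or not the operator is a physical state \cite{Vidal}.

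Finally, let $\mu$ be a compactly supported invariant probability measure of the flow. By the subadditive ergodic theorem \cite{Kingman}, the largest Lyapunov exponent $\lambda(z)=\lim_{s\to\infty}s^{-1}\ln\|\Phi_s(\varphi_{-s}z)\|$ exists $\mu$-almost everywhere. We set $\lambda_+=\int\max(0,\lambda)\,d\mu$.

\section{Entanglement across the phase diagram}

\head{Main result.} From now on $g\to0$ along a sequence for which the Husimi distribution of $z$ converges weakly to a measure $\mu$. Every sequence has such a subsequence.

\medskip\noindent\textbf{Theorem 1.} \emph{The measure $\mu$ is a compactly supported invariant probability measure of Eq.~\eqref{flow}, and $\int|W|\,dx=1+O(g^\vartheta)$ for some $\vartheta>0$. Moreover,}
\begin{equation}\label{bounds}
\int\cN(P)\,d\mu-\varpi(\lambda_+)\le\liminf\|\rho^{\PT}\|_{\rm tr}\le\limsup\|\rho^{\PT}\|_{\rm tr}\le\int\cN(P)\,d\mu,
\end{equation}
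\emph{where $\varpi$ is a continuous function that depends only on the fixed parameters, and $\varpi(0)=0$. In particular, if $\lambda_+=0$, then}
\begin{equation}\label{main}
\lim E_\cN=\ln\int\cN\big(P(z)\big)\,d\mu(z).
\end{equation}

The proof is given in Appendices~\ref{A} and~\ref{B}, and has three steps.
\begin{enumerate}
\item The steady state is close to a positive mixture of Gaussian Wigner functions, in a norm that controls the partial transpose. This gives the upper bound.
\item The entropy produced by diffusion must balance the contraction of phase space. This fixes the Fisher information of the mixture at $4(\kappa+\gamma)$.
\item The components have mean Fisher information $\int\tr(DP)\,d\mu$, which takes the same value when $\lambda_+=0$. We show that a mixture which loses no Fisher information loses no negativity.
\end{enumerate}

\head{Stable phases and coexistence.} Call the flow \emph{simple} if there is a smooth function $\Psi$ with $F\cdot\nabla\Psi<0$ everywhere except on finitely many hyperbolic fixed points and hyperbolic periodic orbits. By the smooth version of Conley's theorem \cite{Fathi}, applied after adding a repelling point at infinity, this holds whenever the chain-recurrent set consists of finitely many such orbits.

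\medskip\noindent\textbf{Theorem 2.} \emph{If the flow is simple, $\mu$ is a convex combination of the time averages over its stable fixed points and stable limit cycles. Hence Eq.~\eqref{main} holds.}

\medskip
The proof is in Appendix~\ref{C}. At a stable fixed point $P=V_s^{-1}$, where $V_s$ is the stationary solution of Eq.~\eqref{lyap}. When this point carries all the weight, Eq.~\eqref{main} proves the linearized value used in Ref.~\cite{Bibak}. When several phases carry weight, as at a first-order DPT, one must average $\cN$ rather than its logarithm.

\head{Critical point and instability lines.} Suppose that $\mu$ is concentrated at a marginally stable fixed point. This is the case at the critical point or on the hard-mode line whenever the fixed point attracts all orbits. The linearized covariance is then infinite, but $\lambda_+=0$ and Eq.~\eqref{main} applies. Appendix~\ref{C} shows that $P$ is the limit of $V_s^{-1}$ from the stable side. The finite value extrapolated from the linear theory is therefore the limiting entanglement of the nonlinear steady state at the transition itself.

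The critical point lies at
\begin{equation}\label{cusp}
\Delta=-\sqrt3\,\kappa,\qquad 2\omega\tilde E^2=\tfrac{8}{3\sqrt3}\,\kappa^3(\omega^2+\gamma^2).
\end{equation}
Appendix~\ref{C} verifies the assumption on $\mu$ there for $\gamma\kappa>\frac{8}{3\sqrt3}(\omega^2+\gamma^2)$.

\head{Self-oscillation.} For a weakly damped mirror, both the classical dynamics and the average \eqref{main} can be worked out. Put $\tilde E=\varepsilon\sqrt\gamma$ and keep $\varepsilon,\Delta,\omega,\kappa,\bar n$ fixed. For the motion $\beta=re^{-i\phi}$ with $\dot\phi=\omega$, the cavity follows $\alpha=\sqrt\gamma\,h(r,\phi)$, where \cite{Marquardt}
\begin{equation}
h=\varepsilon\,e^{-i(2r/\omega)\sin\phi}\sum_k\frac{J_k(2r/\omega)\,e^{ik\phi}}{\kappa+i(k\omega-\Delta)}\equiv\sum_k\hat h_k(r)\,e^{ik\phi}.
\end{equation}
The optical gain and the photon shot noise, in units of the mechanical damping, are
\begin{equation}
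\cC(r)=\frac{\kappa}{r^2}\sum_kk\,|\hat h_k|^2,\qquad \cS(r)=\frac{\kappa}{r^2}\sum_kk^2|\hat h_k|^2 .
\end{equation}
The corresponding amplitude drift and diffusion are familiar from the laser theory of optomechanics \cite{Lorch}. The system is above threshold when $\cC(0)>1$, and limit cycles correspond to roots of $\cC(r)=1$. Since $\cC/\varepsilon^2$ is analytic and independent of $\varepsilon$, these roots are simple for all but a discrete set of drives. Below, a bar denotes the average over $\phi$, and $h_r,h_\phi$ are partial derivatives.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that $\cC(0)>1$ and that all roots of $\cC(r)=1$ are simple. Let $r_j$ be the roots with $\cC'<0$. For all sufficiently small $\gamma$, the measure $\mu$ is carried by stable limit cycles of amplitudes $r_j+O(\gamma)$, with some weights $w_j$, and}
\begin{equation}\label{cycle}
\lim_{g\to0}E_\cN=\gamma\sum_jw_j\,\overline{\max\big(0,\mathfrak n(r_j,\phi)\big)}+O(\gamma^2),\qquad
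\mathfrak n=\frac2r\Big[\operatorname{Im}(h_r^*h_\phi)+\frac{|\cC'|\,|h_\phi|^2}{\cS+\theta}\Big].
\end{equation}
\emph{On each of these cycles}
\begin{equation}\label{avg}
\overline{\mathfrak n}=\frac1\kappa\Big[2+r|\cC'|\,\frac{\cS-\theta}{\cS+\theta}\Big].
\end{equation}
\emph{For small $g$, the covariance matrix of $\rho$ is nevertheless that of a separable Gaussian state.}

\medskip
The proof is in Appendix~\ref{D}. Since $k^2\ge k$, we have $\cS\ge\cC=1$ on every cycle. At zero temperature, where $\theta=1$, it follows that
\begin{equation}\label{universal}
\lim_{g\to0}E_\cN\ \ge\ \frac{2\gamma}{\kappa}-O(\gamma^2).
\end{equation}
The leading term of this bound is independent of the drive, the detuning, the sideband resolution and the weights $w_j$. If $r|\cC'|\le2$ on the cycles, Eq.~\eqref{avg} is positive at every fixed temperature. No test based on first and second moments, such as Simon's criterion \cite{Simon} used in Ref.~\cite{Bibak}, can detect this entanglement.

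\section{Conclusion and outlook}

We have shown that the thermodynamic limit of optomechanics determines the steady-state entanglement through two classical objects, an invariant measure and a precision matrix. The result proves the Gaussian description of stable phases and extends it to critical points and limit cycles. The hard-mode instability of a weakly damped mirror does not end stationary entanglement, but it hides that entanglement from the covariance matrix. The Wigner negativity found at finite coupling \cite{Qian}, in contrast, disappears throughout the phase diagram.

Some questions remain open. We have not computed the weights of coexisting attractors, which locate the first-order lines, nor the rate of convergence in Eq.~\eqref{main}. The case $\gamma=0$, used in the figures of Ref.~\cite{Bibak}, is outside our assumptions. For chaotic attractors we obtain only the bounds \eqref{bounds}. We expect the upper bound to be strict there in general, because the sheets of a fractal attractor overlap on the scale of the vacuum noise, but we have not proved this.

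\appendix

\section{The steady state as a Gaussian mixture}\label{A}

\head{Conventions.} We take $g\le1$. Positive constants $C,c$ do not depend on $g$, and $O(g^\infty)$ means smaller than any power of $g$. Let $\|f\|_k=\sum_{|\mathbf j|\le k}\|\partial^{\mathbf j}f\|_{L^1}$. Let $\|f\|_\PT$ be the trace norm of the partial transpose of the operator with Wigner function $f$. On $f$, partial transposition is the reflection $p_m\to-p_m$. We use four facts.
\begin{itemize}
\item[(F1)] The operator with Wigner function $f$ has trace norm at most $C\|f\|_5$ \cite[Ch.~9]{DS}. Hence $\|f\|_\PT\le C\|f\|_5$.
\item[(F2)] The norm of a Weyl operator is bounded by the supremum norms of finitely many derivatives of its symbol (the Calder\'on--Vaillancourt theorem \cite[Ch.~7]{DS}).
\item[(F3)] For $k\le m$, $\|f\|_k\le C\|f\|_0^{1-k/m}\|f\|_m^{k/m}$ (the Gagliardo--Nirenberg inequality).
\item[(F4)] If $f$ is a positive mixture of Gaussians with covariances at least $c$, then $\int f(x+v)^2/f(x)\,dx\le e^{|v|^2/c}\|f\|_0$. For one Gaussian the integral equals $e^{v^TV^{-1}v}$, and the general case follows from the Cauchy--Schwarz inequality.
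\end{itemize}

\head{Tails.} Let $p_{nk}$ be the probability of $n$ photons and $k$ phonons, with marginals $p^a_n$ and $p^b_k$. Sum the diagonal part of $\mathcal L[\rho]=0$ over a rectangle $n'\le n$, $k'\le k$. The currents through its two outer sides add to zero. Either side can be sent to infinity along a subsequence on which its current vanishes, because $\liminf_kk(p^b_k+p^b_{k+1})=0$, and likewise for $n$. Using $|\rho_{ij}|^2\le\rho_{ii}\rho_{jj}$ on the remaining side gives
\begin{equation}
p^a_{n+1}\le\frac{E^2}{\kappa^2(n+1)}\,p^a_n,\qquad
(\bar n+1)p^b_{k+1}\le\bar n\,p^b_k+\frac{g}{\gamma\sqrt{k+1}}\Big(p^b_{k+1}\sum_nn^2p_{nk}\Big)^{1/2}.
\end{equation}
The first inequality gives $p^a_n\le e^{-n/2}$ for $n\ge C/g^2$. In the second, use $\sqrt{XY}\le(X+Y)/2$ and split the sum at $n=\gamma\sqrt{k/2}/g$. For $k\ge C/g^2$ this yields
\begin{equation}
(\bar n+\tfrac12)\,p^b_{k+1}\le(\bar n+\tfrac14)\,p^b_k+Ce^{-c\sqrt k}.
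\end{equation}
By iteration, the probability of $m$ quanta in total is at most $Ce^{-c\sqrt m}$ for all $m\ge M=\lceil C/g^2\rceil$. The same bounds hold for the steady states of the model truncated in Fock space. These states therefore have a trace-norm limit point, which proves existence.

Multiplying a Wigner function by $x_i$, or differentiating it, corresponds to an anticommutator or commutator with a quadrature. Its $L^2$ norm is proportional to the Hilbert--Schmidt norm of the operator. Thus $W$ is a Schwartz function. Let $\Pi$ project onto at most $M$ quanta. The Wigner function of $\rho-\Pi\rho\Pi$ is $O(g^\infty)$ in every Schwartz seminorm.

A quadrature adds at most one quantum, and has norm at most $\sqrt{2(m+1)}$ on states with at most $m$ quanta. The Wigner function $W_\Pi$ of $\Pi\rho\Pi$ therefore obeys
\begin{equation}
\|x_i^Mx^{\mathbf j}\partial^{\mathbf k}W_\Pi\|_{L^2}\le C_{\mathbf j\mathbf k}\,M^{(|\mathbf j|+|\mathbf k|)/2}(6M)^{M/2}
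\end{equation}
for large $M$. It is thus exponentially small where $|x_i|\ge5\sqrt M$. We conclude that for some $R_0$, all derivatives of $W$ are $O(g^\infty)$ on $|gx|\ge R_0$, in $L^1$ and $L^2$ with any polynomial weight.

Let $w$ be $W$ times a smooth cutoff in $gx$ that equals one for $|gx|\le R_0$. Fix a compact forward-invariant set $\cK$ containing the support of the cutoff. By Eq.~\eqref{wigner},
\begin{equation}\label{Lw}
\|W-w\|_k=O(g^\infty),\qquad \|Lw\|_0\le Cg\,(1+\|w\|_3).
\end{equation}

\head{A first bound on derivatives.} Apply $\partial^{\mathbf j}$ to Eq.~\eqref{wigner}, multiply by $\partial^{\mathbf j}W$ and integrate. The right-hand side drops out, since it has constant coefficients and odd order. After one integration by parts the drift enters only through derivatives of $F_g$, which are bounded for $|gx|\le R_0$. Hence
\begin{equation}
\|\nabla\partial^{\mathbf j}W\|_{L^2}^2\le C\|W\|_{H^{|\mathbf j|}}^2+O(g^\infty).
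\end{equation}
Since $\|W\|_{L^2}\le1/2\pi$, induction bounds all $H^k$ norms uniformly in $g$. The support of $w$ has volume $O(g^{-4})$, so
\begin{equation}\label{crude}
\|w\|_k\le C_k\,g^{-2}\qquad\text{for every }k.
\end{equation}

\head{Approximate invariance.} For $gy\in\cK$, let $G_t(x|y)$ be the normal density with mean $m_t(y)=\varphi_t(gy)/g$ and covariance $V_t(gy)$. Put $\sG_tf=\int G_t(\cdot|y)f(y)\,dy$. Propagating Gaussians along classical orbits is a standard device, used for Lindblad dynamics in Refs.~\cite{HRR,GHZ,Li}. For $t\le T$ the matrix $V_t$ is comparable to $t$, and its $z$-derivatives are $O(t)$. For all $t\ge1$ we have $V_t(z)\ge V_1(\varphi_{t-1}z)\ge c$, with $c$ independent of $t$.

The flow property gives $(\partial_t-F_g\cdot\nabla_y)m_t=0$ and $(\partial_t-F_g\cdot\nabla_y)V_t=\Phi_tD\Phi_t^T$. Also $\partial G/\partial V=\frac12\nabla_x^2G$. So in $(\partial_t-L_y^\dagger)G_t$, where $L^\dagger$ is the adjoint of $L$, the two terms $\pm\frac12\Phi_tD\Phi_t^T\!:\!\nabla_x^2G_t$ cancel. The remaining terms have the forms
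\begin{equation}
(\nabla_y^2m)\nabla_xG,\qquad \Phi(\nabla_yV)\nabla_x^3G,\qquad (\nabla_yV)^2\nabla_x^4G,\qquad (\nabla_y^2V)\nabla_x^2G.
\end{equation}
Here $\nabla_y^2m=O(g)$, $\nabla_y^jV=O(g^jt)$ and $\|\nabla_x^jG\|_0\le Ct^{-j/2}$. Each term is therefore $O(gt^{-1/2})$ in $L^1(dx)$. Integrating $\partial_t\sG_tw=\int(\partial_t-L_y^\dagger)G_t\,w\,dy+\sG_tLw$ and using Eq.~\eqref{Lw}, we obtain
\begin{equation}\label{inv}
\|\sG_tw-w\|_0\le C_T\,g\,(1+\|w\|_3),\qquad 0<t\le T.
\end{equation}

Next take $|f|\le1$. Then $\int f\,\partial^{\mathbf j}\sG_1w\,dx=\int W(y)s(y)\,dy$, where $s$ is the cutoff times $\int f(x)\partial_x^{\mathbf j}G_1(x|y)\,dx$. Each derivative of $s$ is bounded uniformly in $f$ and $g$. Since $\rho$ has trace norm one, (F2) gives $\|\sG_1w\|_k\le C_k$. Apply (F3) with $m=4k$ to $w-\sG_1w$, using Eqs.~\eqref{crude} and \eqref{inv}:
\begin{equation}
\|w\|_k\le C_k+C_k\,g^{1/4}(1+\|w\|_3)^{3/4}.
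\end{equation}
The case $k=3$ shows that $\|w\|_3$ is bounded. Hence every $\|w\|_k$ is bounded, and the right-hand side of Eq.~\eqref{inv} is $O(g)$.

\head{Positivity.} Write $w=w_+-w_-$ and $B=\{w<0\}$. Pointwise, $w_\pm\le\sG_tw_\pm+|w-\sG_tw|$. Since $\sG_t$ preserves mass, $\|\sG_tw_\pm-w_\pm\|_0\le C_Tg$. In particular $\int_B\sG_1w_+\le Cg$. The Cauchy--Schwarz inequality and (F4) then give, for any $0<\vartheta\le1/2$,
\begin{equation}
\int_B(\sG_1w_+)(x+v)\,dx\le C\min\big(1,\,g^{1/2}e^{|v|^2/2c}\big)\le Cg^{\vartheta}e^{\vartheta|v|^2/c}.
\end{equation}
Fix $\vartheta<c$ and average over $v$ with the vacuum Gaussian $G_{\rm vac}\propto e^{-|v|^2}$. This gives $\int_Bw_+*G_{\rm vac}\le Cg^\vartheta$. In the same way, $\int_{B^c}w_-*G_{\rm vac}\le Cg^\vartheta$. The Husimi function $W*G_{\rm vac}$ is nonnegative, so
\begin{equation}\label{neg}
\|w_-\|_0=\int w_-*G_{\rm vac}\le\int_Bw_+*G_{\rm vac}+\int_{B^c}w_-*G_{\rm vac}+O(g^\infty)\le Cg^\vartheta .
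\end{equation}
This proves the statement about $\int|W|$ in Theorem 1.

Define the probability density $\nu=w_+/\|w_+\|_0$ and the Gaussian mixtures $p_t=\sG_t\nu$. For $t\ge1$ each norm $\|p_t\|_k$ is bounded. By Eqs.~\eqref{inv}, \eqref{neg}, (F1) and (F3),
\begin{equation}\label{mix}
\|W-p_t\|_0\le C_Tg^\vartheta,\qquad \|W-p_t\|_\PT\le C_Tg^{\vartheta/2},\qquad 1\le t\le T.
\end{equation}
The distribution of $z=gx$ under $\nu$ has the same limit $\mu$ as under the Husimi function, so $\mu$ is supported in $\cK$. Under $p_t$ it tends both to $\mu$ and to the image of $\mu$ under $\varphi_t$. Thus $\mu$ is invariant.

\section{Fisher information and negativity}\label{B}

\head{Sum rule.} Let $I(p)=\int\nabla p^TD\nabla p/p\,dx$. We claim that for each $T\ge1$
\begin{equation}\label{sum}
\lim_{g\to0}\int_T^{T+1}I(p_t)\,dt=4(\kappa+\gamma).
\end{equation}
This is a version of the classical entropy balance for diffusions \cite{Daems}. A related identity connects Fisher information to Lyapunov exponents of stochastic flows \cite{BBP}.

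Each $G_t(\cdot|y)$ solves the Fokker--Planck equation with the drift linearized about its mean. Hence $\partial_tp_t=Lp_t+\nabla\cdot j_t$, where $j_t=\int Q(x-m_t)G_t\,\nu\,dy$ and $Q(v)=O(g|v|^2)$ is the quadratic part of $F_g$. For $S(p)=-\int p\ln p$, integration by parts gives
\begin{equation}
\frac{d}{dt}S(p_t)=-2(\kappa+\gamma)+\tfrac12I(p_t)+\int j_t\cdot\nabla\ln p_t\,dx.
\end{equation}
By convexity $I(p_t)\le C$, so the last term is $O(g)$ by the Cauchy--Schwarz inequality.

It remains to show that $S(p_{T+1})-S(p_T)\to0$. Both densities are uniformly bounded, and on a bounded interval $s\ln s$ is H\"older continuous with any exponent $1-\eta<1$. Put $f=|p_{T+1}-p_T|$. Equation~\eqref{mix} and the bounded second moments of $gx$ give $\int(1+|gx|)f\le Cg^{\vartheta/2}$. For $\eta<1/5$, H\"older's inequality yields
\begin{equation}
|S(p_{T+1})-S(p_T)|\le C\int f^{1-\eta}\le C\Big(\int(1+|gx|)f\Big)^{1-\eta}g^{-4\eta}.
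\end{equation}
This tends to zero for small $\eta$, which proves Eq.~\eqref{sum}.

\head{Additivity lemma.} \emph{Let $p=\int G_y\,d\nu(y)$ be a mixture of normal densities with covariances $V_y\ge c$. Let $\delta=\int\tr(DV_y^{-1})\,d\nu-I(p)$. Then $\delta\ge0$ and}
\begin{equation}\label{add}
0\le\int\cN(V_y^{-1})\,d\nu-\|p\|_\PT\le\varpi_0(\delta),
\end{equation}
\emph{where $\varpi_0$ is continuous, concave and nondecreasing, depends only on $c$ and $D$, and vanishes at zero.}

\medskip
\emph{Proof.} The first inequality is the triangle inequality. For the second we compare $p$ with its components inside wide windows.

(i) \emph{The trace norm is almost local.} Let $\psi_\zeta$ be the normal density with mean $\zeta\in\mathbb R^4$ and covariance $\ell^2$, where $\ell\ge1$. Factor it as $\psi_\zeta=\psi'\psi''$, with $\psi'$ depending on the positions and $\psi''$ on the momenta. The operators $M_\zeta=\sqrt{\psi''(\hat p)}\sqrt{\psi'(\hat x)}$ satisfy $\int M_\zeta^\dagger M_\zeta\,d\zeta=1$. Therefore $\int\|M_\zeta XM_\zeta^\dagger\|_{\rm tr}\,d\zeta\le\|X\|_{\rm tr}$ for Hermitian $X$.

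If $X$ has Wigner function $f$, then $M_\zeta XM_\zeta^\dagger$ has Wigner function $\psi''\mathsf C'[\psi'\mathsf C''f]$. Here $\mathsf C'$ and $\mathsf C''$ are Gaussian convolutions of width $1/2\ell$ in the positions and momenta, respectively. Its difference from $\psi_\zeta f$ is
\begin{equation}
\psi''(\mathsf C'-1)[\psi'\mathsf C''f]+\psi_\zeta(\mathsf C''-1)f.
\end{equation}
The norm $\|\cdot\|_5$ of this function, integrated over $\zeta$, is at most $C\|f\|_6/\ell$. Taking for $f$ the reflected $p$ and using (F1), we find
\begin{equation}\label{local}
\int\|\psi_\zeta\,p\|_\PT\,d\zeta\le\|p\|_\PT+C/\ell.
\end{equation}

(ii) \emph{The weights of the components vary slowly.} Put $\pi_x(y)=G_y(x)/p(x)$, a probability density with respect to $\nu$. With $s_y=\nabla\ln G_y$ and $s=\nabla\ln p=\int s_y\pi_x\,d\nu$, we have
\begin{equation}
\nabla_x\pi_x=(s_y-s)\pi_x,\qquad \delta=\iint(s_y-s)^TD(s_y-s)\,\pi_x\,d\nu\;p(x)\,dx\ge0.
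\end{equation}
So $b(x)=\int|\nabla_x\pi_x|\,d\nu$ satisfies $\int b^2p\le C\delta$. By (F4), $\int p(x)b(x+v)\,dx\le Ce^{|v|^2/2c}\sqrt\delta$. Integrating along the segment from $x$ to $x+v$ gives
\begin{equation}\label{slow}
\int p(x)\,\|\pi_{x+v}-\pi_x\|_{L^1(\nu)}\,dx\le C|v|\,e^{|v|^2/2c}\sqrt\delta.
\end{equation}

(iii) \emph{Inside a window the mixture agrees with its components.} Draw $Y$ from $\nu$, then $X$ from $G_Y$, then $Z$ from $\psi_X$. The density of $X$ given $(Y,Z)$ is $f_{YZ}\propto\psi_ZG_Y$, a Gaussian with inverse covariance at most $1+1/c$. Its density given $Z$ alone is $f_Z\propto\psi_Zp$, a mixture of such Gaussians. Both have bounded supremum and bounded norm $\|\cdot\|_{10}$.

Draw $X'$ from $f_Z$, independently of $(X,Y)$ given $Z$. Given $Z$, the joint density of $(X,Y)$ is $f_Z(x)\pi_x(y)$. The product of its marginals is $f_Z(x)\int f_Z(x')\pi_{x'}(y)\,dx'$. Hence
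\begin{equation}
\mathbb E\|f_{YZ}-f_Z\|_0\le\mathbb E\|\pi_X-\pi_{X'}\|_{L^1(\nu)}.
\end{equation}
The vector $v=X'-X$ has a bounded conditional density given $X$, and $\mathbb E|v|^2\le16\ell^2$. Use Chebyshev's inequality for $|v|>\ell^2$ and Eq.~\eqref{slow} for $|v|\le\ell^2$. The right-hand side is then at most
\begin{equation}
\epsilon_\ell(\delta)=C\big(\ell^{-2}+\ell^{10}e^{\ell^4/2c}\sqrt\delta\,\big).
\end{equation}
By (F1), (F3) and Jensen's inequality, $\mathbb E\|f_{YZ}-f_Z\|_\PT\le C\sqrt{\epsilon_\ell}$.

Since $G_y=\int\psi_\zeta G_y\,d\zeta$, we can now combine (i) and (iii):
\begin{equation}
\int\|G_y\|_\PT\,d\nu\le\mathbb E\|f_{YZ}\|_\PT\le\int\|\psi_\zeta p\|_\PT\,d\zeta+C\sqrt{\epsilon_\ell}\le\|p\|_\PT+C'\sqrt{\epsilon_\ell}.
\end{equation}
The function $\varpi_0(\delta)=C'\inf_{\ell\ge1}\sqrt{\epsilon_\ell(\delta)}$ has the stated properties. \hfill$\square$

\head{Proof of Theorem 1.} Equation~\eqref{lyap} implies
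\begin{equation}
\frac{d}{dt}\ln\det V_t=-4(\kappa+\gamma)+\tr(DV_t^{-1}).
\end{equation}
Integrate over $\mu$, use its invariance to replace $V_t^{-1}$ by $P_t$, and average over long times. This gives
\begin{equation}\label{deficit}
\delta_\infty\equiv\int\tr(DP)\,d\mu-4(\kappa+\gamma)=\lim_{t\to\infty}\frac1t\int\ln\det P_t^{-1}\,d\mu .
\end{equation}
By Eq.~\eqref{Pdef}, $\limsup_tt^{-1}\ln\|P_t^{-1}\|\le2\max(0,\lambda)$ almost everywhere. Also $c\le P_t^{-1}\le Ce^{Ct}$ for $t\ge1$. Fatou's lemma then gives $0\le\delta_\infty\le8\lambda_+$.

Apply the lemma to $p_t$ and average over $t\in[T,T+1]$, using the concavity of $\varpi_0$. Then let $g\to0$. By Eq.~\eqref{mix} we may replace $\|p_t\|_\PT$ by $\|\rho^\PT\|_{\rm tr}$. The $\nu$-averages of $\cN(V_t^{-1})$ and $\tr(DV_t^{-1})$ converge to the $\mu$-averages of $\cN(P_t)$ and $\tr(DP_t)$. With Eq.~\eqref{sum}, every limit point $\mathcal X$ of $\|\rho^\PT\|_{\rm tr}$ obeys
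\begin{equation}
0\le\int_T^{T+1}\!\!\int\cN(P_t)\,d\mu\,dt-\mathcal X\le\varpi_0\Big(\int_T^{T+1}\!\!\int\tr(DP_t)\,d\mu\,dt-4(\kappa+\gamma)\Big).
\end{equation}
The function $\varpi_0$ does not depend on $T$. Letting $T\to\infty$ proves Eq.~\eqref{bounds} with $\varpi(\lambda_+)=\varpi_0(8\lambda_+)$. \hfill$\square$

\section{Unstable orbits and the critical point}\label{C}

\head{Proof of Theorem 2.} Put $\mathcal Af=F\cdot\nabla f+\frac{g^2}{2}D\!:\!\nabla^2f$. Since $\|Lw\|_0\le Cg$, every smooth $f$ satisfies
\begin{equation}\label{test}
\Big|\int w(x)\,(\mathcal Af)(gx)\,dx\Big|\le Cg\sup_\cK|f|.
\end{equation}
Take $f=\Psi$ and use Eq.~\eqref{neg}. It follows that any compact set of $z$ avoiding the distinguished orbits has $|w|$-mass $O(g^\vartheta)$. So $\mu$ is carried by those orbits.

Let $\mathcal O$ be one that is unstable, and let $\chi_0$ be the squared distance to its local stable manifold. By hyperbolicity there are $\tau,c>0$ such that $\chi_0\circ\varphi_\tau\ge e^{2c\tau}\chi_0$ near $\mathcal O$. The smooth function $\chi=\int_0^\tau e^{-2ct}\chi_0\circ\varphi_t\,dt$ is comparable to $\chi_0$. Near $\mathcal O$ it satisfies
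\begin{equation}
2c\chi\le F\cdot\nabla\chi\le C\chi,\qquad |\nabla\chi|^2\le C\chi,\qquad D\!:\!\nabla^2\chi\ge2c'>0.
\end{equation}
For a large fixed $\Lambda$, the function $f_0=\ln(\Lambda g^2+\chi)$ therefore obeys
\begin{equation}
C\ge\mathcal Af_0\ge\frac{(2c-C/\Lambda)\chi+c'g^2}{\Lambda g^2+\chi}\ge c''>0.
\end{equation}
Insert in Eq.~\eqref{test} the product of $f_0$ with a cutoff equal to one near $\mathcal O$. Terms in which the cutoff is differentiated are $O(\ln(1/g))$ and live on a set of mass $O(g^\vartheta)$. The $w_+$-mass near $\mathcal O$ is thus $O(g^\vartheta\ln(1/g))$, and $\mu(\mathcal O)=0$. On the stable orbits $\lambda\le0$, so Theorem 1 applies. \hfill$\square$

\head{Marginal fixed points.} Equation~\eqref{deficit} gives $\tr(DP)=4(\kappa+\gamma)$ at every fixed point with $\lambda\le0$. Let stable fixed points and their parameters converge to a marginal one. At each stable point $V_s^{-1}\le P_t$ for all $t$. Any limit point $P'$ of $V_s^{-1}$ therefore satisfies $P'\le P$ and $\tr(DP')=\tr(DP)$. Hence $P'=P$.

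\head{The critical point.} Equation~\eqref{flow} implies $\ddot u+2\gamma\dot u+(\omega^2+\gamma^2)(u-\Delta)=2\omega|\alpha|^2$. Put $\alpha_0(u)=\tilde E/(\kappa-iu)$ and $\delta\alpha=\alpha-\alpha_0(u)$. Let $U'(u)=(\omega^2+\gamma^2)(u-\Delta)-2\omega|\alpha_0|^2$. On the support of $\mu$ we have $|\alpha|,|\alpha_0|\le\tilde E/\kappa$ and $|\alpha_0'|\le\tilde E/\kappa^2$. Therefore
\begin{equation}
\frac{d}{dt}\Big[\tfrac12\dot u^2+U(u)+2\omega\kappa|\delta\alpha|^2\Big]\le-2\gamma\dot u^2+\frac{8\omega\tilde E}{\kappa}|\dot u||\delta\alpha|-4\omega\kappa^2|\delta\alpha|^2 .
\end{equation}
The right-hand side is negative definite if $2\omega\tilde E^2<\gamma\kappa^4$. In that case $\mu$ is carried by fixed points. At the parameters \eqref{cusp} this condition is the one stated in the main text, and the only fixed point is the triple root $u=-\kappa/\sqrt3$ of $U'$.

There the characteristic polynomial of $A$ is
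\begin{equation}
s\big[s^3+2(\kappa+\gamma)s^2+(k_a+k_b+4\kappa\gamma)s+2\gamma k_a+2\kappa k_b\big],
\end{equation}
with $k_a=\kappa^2+u^2$ and $k_b=\gamma^2+\omega^2$. The cubic factor satisfies the Routh--Hurwitz criterion, so $\lambda_+=0$.

\section{Limit cycles of a weakly damped mirror}\label{D}

\head{Classical dynamics.} With $\alpha=\sqrt\gamma\,\hat\alpha$, Eq.~\eqref{flow} reads
\begin{equation}
\dot{\hat\alpha}=(iu-\kappa)\hat\alpha+\varepsilon,\qquad \dot\beta=-i\omega\beta-\gamma(\beta+i|\hat\alpha|^2).
\end{equation}
Orbits that are bounded for all times have $|\hat\alpha|\le\varepsilon/\kappa$ and $|\beta|\le\varepsilon^2/\kappa^2$. At $\gamma=0$ the graph $\hat\alpha=h$ is invariant, attracts at rate $\kappa$, and carries a rigid rotation. By the persistence of normally hyperbolic manifolds \cite{Fenichel}, for small $\gamma$ there is an invariant graph over a large disc that differs from it by $O(\gamma)$ in $C^3$. Every such bounded orbit stays within $O(\gamma)$ of this graph at all times, and so lies on it.

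On the graph, $\dot r=\gamma(|h|^2\sin\phi-r)+O(\gamma^2)$. The equation $\omega h_\phi=(iu-\kappa)h+\varepsilon$, with $u=\Delta-2r\cos\phi$, gives
\begin{equation}
\partial_\phi\big(2\varepsilon\operatorname{Im}h-u|h|^2\big)=2\kappa\operatorname{Im}(h^*h_\phi)-2r|h|^2\sin\phi .
\end{equation}
Averaging this identity, and then differentiating in $r$, we get
\begin{equation}\label{area}
r\,\overline{|h|^2\sin\phi}=\kappa\,\overline{\operatorname{Im}(h^*h_\phi)}=r^2\cC,\qquad 2\kappa\,\overline{\operatorname{Im}(h_r^*h_\phi)}=(r^2\cC)'.
\end{equation}
In polar coordinates about the fixed point, the return map is thus
\begin{equation}
r\mapsto r+\frac{2\pi\gamma}{\omega}\,r\,(\cC-1)+O(\gamma^2r),
\end{equation}
and the expansion holds in $C^1$. This map is monotone. The chain-recurrent set therefore consists of an unstable hyperbolic fixed point and one hyperbolic cycle for each root of $\cC=1$. A cycle is stable exactly when $\cC'<0$. Theorem 2 now gives the statement about $\mu$, and Eq.~\eqref{main} holds.

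\head{Fluctuations on a stable cycle.} The matrix $V_t$ is the covariance generated by the linear equation $dy=Ay\,dt+D^{1/2}dB$, where $B$ is a Brownian motion. We split vectors into optical and mechanical parts, $y=(y_a,y_b)$. The optical block of $A$ is $A_{aa}=-\kappa-u\sJ$, and the off-diagonal blocks are $O(\sqrt\gamma)$. Because the undamped flow is Hamiltonian,
\begin{equation}\label{symp}
A^T\Omega+\Omega A=A\Omega+\Omega A^T=-2\,(\kappa\sJ\oplus\gamma\sJ).
\end{equation}
Let $K=O(\sqrt\gamma)$ be the Jacobian of the invariant graph $z_b\mapsto z_a$. Then $F_a=KF_b$, and
\begin{equation}
q\equiv\det K=-\frac\gamma r\operatorname{Im}(h_r^*h_\phi)+O(\gamma^2),\qquad |F_a|^2=2\gamma\omega^2|h_\phi|^2+O(\gamma^2),\qquad |F_b|^2=2\omega^2r^2+O(\gamma).
\end{equation}

Introduce the three variables $\eta=y_a-Ky_b$ and $\xi=F^T\Omega y$, which vanish exactly on multiples of $F$. The velocity $F$ solves the noiseless linear equation, and $\xi=(1+q)F_b^T\sJ y_b+F_a^T\sJ\eta$. Invariance of the graph and Eq.~\eqref{symp} then give the closed system
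\begin{align}
d\eta&=A_\eta\eta\,dt+\sqrt\kappa\,dB_a-\sqrt{\gamma\theta}\,K\,dB_b,& A_\eta&=A_{aa}-KA_{ba},\\
d\xi&=-\big[\Gamma\xi+(2\kappa-\Gamma)F_a^T\sJ\eta\big]dt+F^T\Omega D^{1/2}dB,& \Gamma&=\frac{2(\kappa q+\gamma)}{1+q}.
\end{align}
By Eq.~\eqref{area}, $\overline\Gamma=\gamma r|\cC'|+O(\gamma^2)>0$, so this system is stable.

Let $v^T$ be any covector. Since $\Phi_s$ transports $F$, the integral in Eq.~\eqref{Pdef} satisfies $v^TP_t^{-1}v\ge ct\,(v^TF)^2$. Hence $PF=0$. The quadratic form $P$ is therefore the inverse of the periodic covariance of $(\eta,\xi)$.

The moments $\Sigma=\langle\eta\eta^T\rangle$, $\Theta=\langle\eta\xi\rangle$ and $\Upsilon=\langle\xi^2\rangle$ obey
\begin{align}
\dot\Sigma&=A_\eta\Sigma+\Sigma A_\eta^T+\kappa+\gamma\theta KK^T,\\
\dot\Theta&=(A_\eta-\Gamma)\Theta+[\kappa-(2\kappa-\Gamma)\Sigma]\sJ^TF_a-\gamma\theta K\sJ^TF_b,\\
\dot\Upsilon&=-2\Gamma\Upsilon-2(2\kappa-\Gamma)F_a^T\sJ\Theta+\kappa|F_a|^2+\gamma\theta|F_b|^2 .
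\end{align}
The first equation gives $\Sigma=\frac12+O(\gamma)$. The second then gives $\Theta=O(\gamma^{3/2})$, and averaging the third gives
\begin{equation}
\Upsilon=\frac{\omega^2r(\cS+\theta)}{|\cC'|}+O(\gamma).
\end{equation}

We need $\det\Sigma$ to one more order. The traceless symmetric parts of $A_\eta$ and $\Sigma$ are both $O(\gamma)$, so
\begin{equation}
\frac{d}{dt}\tr\Sigma=\tr A_\eta\,\tr\Sigma+2\kappa+O(\gamma^2).
\end{equation}
The $\Omega$-bracket of the two components of $\eta$ is $1+q$. By Eq.~\eqref{symp} it obeys $\dot q=(1+q)\tr A_\eta+2\kappa+2\gamma q$, which is the same equation up to $O(\gamma^2)$. Hence $\tr\Sigma=1+q+O(\gamma^2)$ and $\det\Sigma=(1+q)^2/4+O(\gamma^2)$.

With respect to $\tilde\Omega$, the bracket of the components of $\eta$ is $1-q$, and that of $\eta$ with $\xi$ is $2F_a$. As $P$ is singular, $\sigma_2=0$ and
\begin{equation}
\sigma_1^2=-\tfrac12\tr(\tilde\Omega P)^2=\frac{(1-q)^2}{\det\Sigma}+\frac{4F_a^T\Sigma^{-1}F_a}{\Upsilon}+O(\gamma^2).
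\end{equation}
It follows that
\begin{equation}
\frac{\sigma_1}{2}=1-2q+\frac{|F_a|^2}{\Upsilon}+O(\gamma^2)=1+\gamma\,\mathfrak n+O(\gamma^2).
\end{equation}
Inserting this in Eq.~\eqref{main} proves Eq.~\eqref{cycle}. Equation~\eqref{avg} follows from Eq.~\eqref{area}, $\cC=1$ and $\kappa\overline{|h_\phi|^2}=r^2\cS$.

\head{The covariance matrix.} We first show that the curve $\phi\mapsto(h,re^{-i\phi})$ with $r>0$ lies in no affine hyperplane. Otherwise $X=\operatorname{Re}(\zeta h)$ would be a trigonometric polynomial of degree at most one, for some $\zeta\ne0$. With $Y=\operatorname{Im}(\zeta h)$,
\begin{equation}
\omega X'=-\kappa X-uY+\varepsilon\operatorname{Re}\zeta,\qquad \omega Y'=uX-\kappa Y+\varepsilon\operatorname{Im}\zeta .
\end{equation}
The second equation makes $Y$ a trigonometric polynomial. Multiplication by $u$ raises the degree by one, so the first forces $Y$ to be constant. The second then forces $X=0$, and the first $Y=0$. This is impossible for $\varepsilon>0$.

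For small $\gamma$, each cycle therefore has a positive definite classical covariance, and so does $\mu$. By the tail bounds and Eq.~\eqref{neg}, the covariance matrix of $\rho$ is $g^{-2}[\operatorname{Cov}\mu+o(1)]$. For small $g$ it exceeds $1/2$, so it is also the covariance matrix of a Gaussian mixture of coherent product states. This completes the proof of Theorem 3. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Minganti} F. Minganti, A. Biella, N. Bartolo, and C. Ciuti, Phys. Rev. A \textbf{98}, 042118 (2018).
\bibitem{Casteels} W. Casteels, R. Fazio, and C. Ciuti, Phys. Rev. A \textbf{95}, 012128 (2017).
\bibitem{Bibak} F. Bibak, U. Deli\'c, M. Aspelmeyer, and B. Daki\'c, \emph{Dissipative phase transitions in optomechanical systems}, arXiv:2208.11964.
\bibitem{OM} M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. \textbf{86}, 1391 (2014).
\bibitem{Vitali} D. Vitali \emph{et al.}, Phys. Rev. Lett. \textbf{98}, 030405 (2007).
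\bibitem{Ghobadi} R. Ghobadi, A. R. Bahrampour, and C. Simon, \emph{Quantum optomechanics in the bistable regime}, arXiv:1104.4145.
\bibitem{Wang} G. Wang, L. Huang, Y.-C. Lai, and C. Grebogi, Phys. Rev. Lett. \textbf{112}, 110406 (2014).
\bibitem{Meng} Q. X. Meng, Z. J. Deng, Z. Zhu, and L. Huang, \emph{Quantum signatures of transitions from stable fixed points to limit cycles in optomechanical systems}, arXiv:2001.01843.
\bibitem{Mattes} R. Mattes, I. Lesanovsky, and F. Carollo, \emph{Entangled time-crystal phase in an open quantum light-matter system}, arXiv:2303.07725.
\bibitem{Navarrete} C. Navarrete-Benlloch, T. Weiss, S. Walter, and G. J. de Valc\'arcel, \emph{General linearized theory of quantum fluctuations around arbitrary limit cycles}, arXiv:1705.06695.
\bibitem{ChenClerk} S. Chen and A. A. Clerk, \emph{Quantum limit cycles with continuous symmetries from coherent parametric driving: exact solutions and many-body extensions}, arXiv:2604.25864.
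\bibitem{Bragadin} G. Bragadin \emph{et al.}, \emph{Dissipative phase transitions and chaos in two-photon driven quantum optomechanics}, arXiv:2607.12044.
\bibitem{HRR} F. Hern\'andez, D. Ranard, and C. J. Riedel, \emph{Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians}, arXiv:2307.05326.
\bibitem{GHZ} J. Galkowski, Z. Huang, and M. Zworski, \emph{Classical-quantum correspondence in Lindblad evolution}, arXiv:2403.09345.
\bibitem{Li} Z. Li, \emph{Long time quantum-classical correspondence for open systems in trace norm}, arXiv:2408.16953.
\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{Kingman} J. F. C. Kingman, Ann. Probab. \textbf{1}, 883 (1973).
\bibitem{Fathi} A. Fathi and P. Pageault, Trans. Amer. Math. Soc. \textbf{371}, 1677 (2019).
\bibitem{Marquardt} F. Marquardt, J. G. E. Harris, and S. M. Girvin, Phys. Rev. Lett. \textbf{96}, 103901 (2006).
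\bibitem{Lorch} N. L\"orch, J. Qian, A. Clerk, F. Marquardt, and K. Hammerer, Phys. Rev. X \textbf{4}, 011015 (2014).
\bibitem{Simon} R. Simon, Phys. Rev. Lett. \textbf{84}, 2726 (2000).
\bibitem{Qian} J. Qian, A. A. Clerk, K. Hammerer, and F. Marquardt, Phys. Rev. Lett. \textbf{109}, 253601 (2012).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999).
\bibitem{Daems} D. Daems and G. Nicolis, Phys. Rev. E \textbf{59}, 4000 (1999).
\bibitem{BBP} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, Invent. Math. \textbf{227}, 429 (2022).
\bibitem{Fenichel} N. Fenichel, Indiana Univ. Math. J. \textbf{21}, 193 (1971).
\end{thebibliography}
\end{document}
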